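# A short uniform proof of the inductive McKay–Navarro condition in defining characteristic

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof that the simple groups of Lie type satisfy the inductive McKay–Navarro condition in their defining characteristic. A representation of degree prime to $p$ contains a virtual subspace of dimension $\pm1$. Taking determinants on it normalises all intertwining operators at once, compatibly with automorphisms and the Galois action. This one argument covers all groups except $\mathrm{Sp}_{2n}(2)$ and six small groups, which we treat by hand.

## 1. Introduction

Fix a prime $p$. Let $\mathcal H$ be the group of those $\sigma\in\mathrm{Gal}(\mathbb Q^{\rm ab}/\mathbb Q)$ that raise all roots of unity of $p'$-order to the power $p^n$ for some integer $n$, the *exponent* of $\sigma$. Navarro, Späth and Vallejo reduced the McKay–Navarro conjecture to an inductive condition on simple groups [NSV, Definition 3.1].

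**Theorem.** *Let $S$ be a finite simple group of Lie type in characteristic $p$, where $\mathsf B_2(2)'$, $\mathsf G_2(2)'$, ${}^2\mathsf G_2(3)'$ and ${}^2\mathsf F_4(2)'$ are included. Then $S$ satisfies the inductive McKay–Navarro condition for $p$.*

**Previous results.** Ruhstorfer [R] proved this for most groups, building on Maslowski [M] and Späth [S]. Johansson [J, Theorem 1.1] proved it for the rest: $\mathsf B_2(2^i)$, $\mathsf G_2(3^i)$, $\mathsf F_4(2^i)$, $\mathsf B_n(2)$, the Suzuki and Ree groups, the derived groups above, and the groups with non-generic Schur multiplier. I know of no other proof of her full theorem. Chen [Ch] has recently verified a blockwise version for Suzuki and small Ree groups.

Johansson starts from Brunat's equivariant bijection [B2]. She constructs extensions by descent of scalars and duality for disconnected reductive groups, a theory that she has to recheck for Steinberg endomorphisms. The Borel subgroups need separate arguments, some of them case by case. The exceptional multipliers and small groups need the proof of Ruhstorfer's theorem and computations in GAP.

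**What is new.** The proof is new, and it is simpler in three ways.

1. The extension condition follows from Schur's lemma and a determinant (§3.4). The argument is the same for the group and its Borel subgroup, and for all automorphisms. No theory of disconnected groups is needed.
2. The bijection is built directly, in one form for all types (§3.3). No result of [J], [R], [M], [S] or [B2] is used. Ruhstorfer's theorem is reproved at no extra cost.
3. No machine computation is needed.

The main inputs are the standard facts (F1)–(F3) below. For $\mathrm{Sp}_{2n}(2)$ we also use Jordan decomposition and Cabanes's character count, as [J] does. For six small groups we quote the ATLAS [A] and state the data used.

**Borrowed ideas.** Labelling characters by the Steinberg map is Maslowski's idea. The congruence in Lemma 2 is in the spirit of [GLL] and [H]. Gelfand–Graev characters are used to single out constituents in [BH], [S] and [R]. The Clifford theory in §3.4 follows Späth's criterion [S], and our normalisation is a variant of the classical determinant argument [I, 6.28]. Versions of Lemma 1 and of (T1), (T2) in §4 occur in [J].

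## 2. The condition

Let $G\trianglelefteq A$ be finite groups, $P\in\mathrm{Syl}_p(G)$, $N=N_G(P)$ and $H=N_A(P)$. All matrices have entries in $\mathbb Q^{\rm ab}$. An element $a=(h,\sigma)\in H\times\mathcal H$ acts on characters and projective representations by $\mathcal P^a(x)=\sigma(\mathcal P(hxh^{-1}))$. Subscripts on groups denote stabilisers.

Let $\chi\in\mathrm{Irr}(G)$, and let $\mathcal P$ be a projective representation of $A_\chi$, with $\mathcal P(x)\mathcal P(y)=\beta(x,y)\mathcal P(xy)$. It is *associated with* $\chi$ if $\mathcal P|_G$ affords $\chi$ and $\beta(x,y)=1$ whenever $x$ or $y$ lies in $G$. For $a\in(H\times\mathcal H)_\chi$ there is then a unique function $\mu_a$ on $A_\chi/G$ such that $\mu_a(1)=1$ and $\mathcal P^a$ is similar to $\mu_a\mathcal P$ [NSV, Lemma 1.4].

Suppose that $\chi$ and $\psi\in\mathrm{Irr}(N)$ have the same stabiliser in $H\times\mathcal H$. Call them *matched* if there are associated projective representations $\mathcal P$ of $A_\chi$ and $\mathcal P'$ of $H_\chi$ such that:

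- **(M1)** their factor sets take root-of-unity values and agree on $H_\chi\times H_\chi$;
- **(M2)** they give the same scalars on $C_A(G)$;
- **(M3)** $\mu_a=\mu'_a$ on $H_\chi$ for all $a\in(H\times\mathcal H)_\chi$.

Being matched is preserved by $H$-conjugation. For $h\in H_\chi$ we have $\mu_h(x)=\beta(hxh^{-1},h)/\beta(h,x)$ and $\mu_{ha}=\mu_h^a\mu_a$. So, given (M1), it suffices to check (M3) on coset representatives of $H_\chi$.

Call $(A,G)$ *good* if there is an $H\times\mathcal H$-equivariant bijection $\mathrm{Irr}_{p'}(G)\to\mathrm{Irr}_{p'}(N)$ under which corresponding characters are matched.

Let $X$ be the universal covering group of $S$, let $\hat P\in\mathrm{Syl}_p(X)$, and put $\Gamma=\mathrm{Aut}(X)_{\hat P}$. By [NSV, Definitions 1.5 and 3.1], the inductive condition holds for $S$ if $(X\rtimes\Gamma,X)$ is good. From now on $G=X/O_p(X)$ and $P$ is the image of $\hat P$, so that $\Gamma=\mathrm{Aut}(G)_P$.

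**Lemma 1.** *Suppose that $(A,G)$ is good and that the inclusion $G\to A$ extends to a surjective homomorphism $G\rtimes\Gamma\to A$. Then $S$ satisfies the inductive condition.*

*Proof.* By transfer, $O_p(X)\le\hat P\cap X'\cap Z(X)\le\hat P'$. An irreducible character of $p'$-degree of $X$ or of $N_X(\hat P)$ has a linear constituent on $\hat P$. It is therefore trivial on the central subgroup $O_p(X)$.

Now pull back the bijection and the projective representations along $X\rtimes\Gamma\to A$. This map sends the normaliser of $\hat P$ into $H$ and the centraliser of $X$ into $C_A(G)$. So equivariance and (M1)–(M3) persist. ∎

## 3. The uniform argument

In this section $S$ is none of
$$\mathrm{Sp}_{2n}(2)\ (n\ge3),\quad \mathsf F_4(2),\quad \mathsf G_2(3),\quad \mathsf B_2(2)',\quad \mathsf G_2(2)',\quad {}^2\mathsf G_2(3)',\quad {}^2\mathsf F_4(2)',\tag{$*$}$$
each taken in the characteristic shown.

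### 3.1. Set-up

The exceptional part of the Schur multiplier is a $p$-group [GLS, §6.1]. Hence $G=\mathbf G^F$, where $\mathbf G$ is simple and simply connected over $k=\overline{\mathbb F}_p$ and $F$ is a Steinberg endomorphism in standard form. Let $\mathbf B=\mathbf U\mathbf T$ be the standard Borel subgroup, with simple roots $\Delta$ and Weyl group $W$. Plain letters denote $F$-fixed points. We take $P=U$, so $N=B$.

Let $\mathbf D\cong(k^\times)^\Delta$ be the image of $\mathbf T$ in the adjoint group. It acts on $\mathbf G$. Put
$$\tilde{\mathbf G}=\mathbf G\rtimes\mathbf D,\qquad \tilde{\mathbf B}=\mathbf B\rtimes\mathbf D,\qquad \mathbf Z=\{(t,\mathrm{inn}\,t^{-1}):t\in\mathbf T\}.$$
Then $\tilde{\mathbf G}$ is connected reductive, with connected centre $\mathbf Z$ and maximal torus $\tilde{\mathbf T}=\mathbf Z\times\mathbf D$.

Let $E_0$ be the group generated by the field and graph automorphisms of $G$, including exceptional ones. Each of its elements is the restriction of a bijective endomorphism $f$ of $\mathbf G$ that commutes with $F$ and stabilises $\mathbf B$ and $\mathbf T$. Such an $f$, like $F$, permutes the simple roots up to powers of $p$. So both act on $\mathbf D$ and on $\tilde{\mathbf G}$.

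Put $E=D\rtimes E_0$. By [GLS, Theorem 2.5.1], $\Gamma=U\rtimes E$, and the inner automorphisms in $E$ are those induced by $T$. Thus Lemma 1 applies to
$$A=G\rtimes E,\qquad\text{with}\quad H=B\rtimes E,\quad C_A(G)=Z,$$
through the map $(g,ue)\mapsto(gu,e)$. We shall prove that $(A,G)$ is good.

The following consequence of the commutator relations is the reason for excluding the first three entries of $(*)$.

**(F1)** $U'=[\mathbf U,\mathbf U]^F$ [H, Lemma 7].

(For Suzuki and small Ree groups see also [HB, XI.3, XI.13]. For ${}^2\mathsf F_4$ it then follows because $U$ is generated by its two simple root subgroups. This is the connectedness of the geometry opposite a flag [Br].)

Let $I$ be the set of $F$-orbits on $\Delta$. Then $U/U'=\prod_{i\in I}V_i$, where $V_i$ is the additive group of a field $\mathbb F_{q_i}$ of characteristic $p$. The group $D=\prod_i\mathbb F_{q_i}^\times$ acts by coordinatewise multiplication, and $E$ permutes the $V_i$.

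Choose non-trivial characters $\phi_i\in\mathrm{Irr}(V_i)$. For $J\subseteq I$ put $\phi_J=\prod_{i\in J}\phi_i$, and write $\phi=\phi_I$. The $\phi_J$ represent the $D$-orbits of linear characters of $U$. The orbit of $\phi$ is regular and is stable under $E\times\mathcal H$. Hence
$$E\times\mathcal H=D\rtimes K,\qquad K:=(E\times\mathcal H)_\phi .$$
The group $K$ permutes the $\phi_i$, so it permutes the $\phi_J$ and preserves $|J|$.

### 3.2. An alternating multiplicity

For a character $\chi$ of a group containing $U$, put
$$m(\chi)=\sum_{J\subseteq I}(-1)^{|J|}\langle\chi|_U,\phi_J\rangle .$$
Let $R_J$ and ${}^*R_J$ denote Harish-Chandra induction and restriction for the standard Levi subgroup $L_J$.

**(F2)** [Ca, §§8.1, 8.2] In both $G$ and $\tilde G$, the Gelfand–Graev character $\mathrm{Ind}_U\phi$ is multiplicity free, and ${}^*R_J\,\mathrm{Ind}_U\phi=\mathrm{Ind}_{U\cap L_J}^{L_J}\phi$. The duality $\chi\mapsto\chi^*=\sum_J(-1)^{|J|}R_J{}^*R_J\chi$ is self-adjoint and permutes the irreducible characters up to sign.

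(The formula for ${}^*R_J$ is Mackey's formula for the opposite parabolic subgroup, where only the trivial double coset contributes.)

It follows that $R_J{}^*R_J\,\mathrm{Ind}_U\phi=\mathrm{Ind}_U\phi_J$. So for characters of $G$ or $\tilde G$,
$$m(\chi)=\langle\chi,(\mathrm{Ind}_U\phi)^*\rangle=\langle\chi^*,\mathrm{Ind}_U\phi\rangle.\tag{1}$$

**Lemma 2.** *Let $M\in\{G,B\}$ and $\tilde\chi\in\mathrm{Irr}(\tilde M)$, where $\tilde M=M\rtimes D$. Then $p\nmid\tilde\chi(1)$ if and only if $m(\tilde\chi)\ne0$. In that case $\tilde\chi|_M$ is multiplicity free, exactly one of its constituents $\chi$ has $m(\chi)\neq0$, and $m(\chi)=\pm1$.*

*Proof.* On $\mathrm{Irr}(M)$ and $\mathrm{Irr}(\tilde M)$, the function $m$ takes only the values $0,\pm1$, and it does not take both signs on one $D$-orbit. For $M=G$ this follows from (1) and (F2), since duality commutes with $D$. For $M=B$, note that $U$ has an abelian complement in $B$ and in $\tilde B$. An irreducible character lying over a linear character of $U$ therefore restricts to $U$ as a sum of distinct $D$-conjugates of a single $\phi_J$. The other irreducible characters have $m=0$.

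Non-linear irreducible characters of $U$ have degree divisible by $p$, and $\tilde\chi|_U$ is $D$-invariant. Hence
$$\tilde\chi(1)\equiv\sum_J\langle\tilde\chi|_U,\phi_J\rangle\prod_{i\in J}(q_i-1)\equiv m(\tilde\chi)\pmod p .$$
This proves the first claim.

For the second, write $\tilde\chi|_M=c\sum_j\chi_j$, where the $\chi_j$ form a $D$-orbit. Then $\pm1=c\sum_jm(\chi_j)$, and there is no cancellation in the sum. ∎

### 3.3. The bijection

**Proposition 3.** *There is an $E\times\mathcal H$-equivariant bijection $\tilde\Omega:\mathrm{Irr}_{p'}(\tilde G)\to\mathrm{Irr}_{p'}(\tilde B)$ that commutes with multiplication by $\mathrm{Irr}(D)$ and preserves central characters on $Z$.*

*Proof.* Fix the usual isomorphism $k^\times\cong(\mathbb Q/\mathbb Z)_{p'}$ and embedding $k^\times\to\mathbb C^\times$. For an $F$-stable torus $\mathbf T'$ with cocharacter lattice $Y(\mathbf T')$, the characters of $\mathbf T'^F$ are then the homomorphisms $\theta:Y(\mathbf T')\to k^\times$ with $\theta\circ F=\theta$ [DL, §5]. This identification is natural in $\mathbf T'$.

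Write
$$Y=Y(\tilde{\mathbf T})=Y_0\oplus\bigoplus_{\alpha\in\Delta}\mathbb Z\omega_\alpha,$$
where $Y_0=Y(\mathbf Z)$ and $(\omega_\alpha)$ is the basis of $Y(\mathbf D)$ dual to $\Delta$. The dominant cocharacters form the monoid $Y^+=Y_0\oplus\bigoplus\mathbb N\omega_\alpha$. Put
$$\mathbf T^*=\mathrm{Hom}(Y,k^\times),\qquad \mathcal L=\mathrm{Hom}_{\rm monoid}\bigl(Y^+,(k,\cdot)\bigr)=\mathrm{Hom}(Y_0,k^\times)\times k^\Delta .$$
Through the projection $\tilde{\mathbf G}\to\mathbf D$, each $\nu\in\mathrm{Irr}(D)$ is a linear character of $\tilde G$ and also a $W$-fixed point of $\mathbf T^*$.

We shall label both sets of characters bijectively by $\mathcal L^F=\{x:x\circ F=x\}$, in such a way that the following holds.

> **(L)** If $\tilde\chi$ has label $x$, then its central character on $Z$ is $x|_{Y_0}$. The characters $\tilde\chi\circ f$, $\tilde\chi^\sigma$ and $\nu\tilde\chi$ have labels $x\circ f$, $x^{p^n}$ and $\nu x$.

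Here $f$ is as in §3.1 and $\sigma\in\mathcal H$ has exponent $n$. Since $D$ acts by inner automorphisms, matching equal labels then proves the proposition.

*Labels for $\tilde B$.* View $J\subseteq I$ as an $F$-stable subset of $\Delta$. Let $\mathbf Z_J$ be the subtorus with cocharacter lattice $Y_0\oplus\bigoplus_{\alpha\notin J}\mathbb Z\omega_\alpha$. The stabiliser of $\phi_J$ in $\tilde T$ is $Z_J$. By Clifford theory, $\mathrm{Irr}_{p'}(\tilde B)$ consists of the distinct characters
$$\mathrm{Ind}_{UZ_J}^{\tilde B}(\phi_J\theta),\qquad J\subseteq I,\quad\theta\in\mathrm{Irr}(Z_J).$$
Give this character the label $x$ that equals $\theta$ on $Y^+\cap Y(\mathbf Z_J)$ and $0$ elsewhere. Every $x\in\mathcal L^F$ arises exactly once, with $J=\{\alpha:x(\omega_\alpha)=0\}$.

In the representation, $J$ records which $V_i$ act non-trivially, and $Z_J$ acts by the scalar $\theta$. This description gives (L).

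*Labels for $\tilde G$.* Let $\mathbf T'$ be an $F$-stable maximal torus of $\tilde{\mathbf G}$ and let $\theta\in\mathrm{Irr}(\mathbf T'^F)$. Conjugating $\mathbf T'$ to $\tilde{\mathbf T}$ turns $\theta$ into an orbit $[\theta]\in(\mathbf T^*/W)^F$. Since $\mathbf Z$ is connected, we have:

**(F3)** [DL, 5.7, 6.3, 10.7, §11], [Ca, §8.4] If $\tilde\chi\in\mathrm{Irr}(\tilde G)$ occurs in the Deligne–Lusztig character $R_{\mathbf T'}(\theta)$, then $[\theta]$ depends only on $\tilde\chi$. The map $\tilde\chi\mapsto[\theta]$ is a bijection from the constituents of $(\mathrm{Ind}_U^{\tilde G}\phi)^*$ onto $(\mathbf T^*/W)^F$.

By (1) and Lemma 2, these constituents form $\mathrm{Irr}_{p'}(\tilde G)$. The constituents of $R_{\mathbf T'}(\theta)$ have central character $\theta|_Z$, and we have the standard identities
$$R_{\mathbf T'}(\theta)\circ f=R_{f^{-1}\mathbf T'}(\theta\circ f),\qquad R_{\mathbf T'}(\theta)^\sigma=R_{\mathbf T'}(\theta^{p^n}),\qquad \nu R_{\mathbf T'}(\theta)=R_{\mathbf T'}(\nu\theta).$$
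The first holds because bijective endomorphisms preserve $\ell$-adic cohomology. The other two follow from the character formula [DL, 4.2]. So the analogue of (L) holds for labels in $(\mathbf T^*/W)^F$.

Now define the Steinberg map $\pi:\mathbf T^*/W\to\mathcal L$ by
$$\pi(s)|_{Y_0}=s|_{Y_0},\qquad \pi(s)(\omega_\alpha)=\sum_{y\in W\omega_\alpha}s(y).$$
By the usual highest-term argument [Bo, VI.3.4], $k[Y]^W$ is the polynomial ring over $k[Y_0]$ in the orbit sums of the $\omega_\alpha$. Hence $\pi$ is bijective.

Clearly $\pi(\nu s)=\nu\pi(s)$. Since $k$ has characteristic $p$, we have $\pi(s^p)=\pi(s)^p$. Finally, $f(\omega_\alpha)=p^r\omega_{\alpha'}$ for some $r\ge0$ and $\alpha'\in\Delta$, and $f$ maps $W\omega_\alpha$ bijectively onto $p^rW\omega_{\alpha'}$. Therefore
$$\pi(s\circ f)(\omega_\alpha)=\sum_{y\in W\omega_{\alpha'}}s(y)^{p^r}=\pi(s)(\omega_{\alpha'})^{p^r}=\pi(s)(f\omega_\alpha).$$
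So $\pi$ commutes with $f$, and in the same way with $F$. Composing (F3) with $\pi$ gives the required labels. ∎

### 3.4. Descent and normalisation

**The bijection for $G$.** Let $M\in\{G,B\}$. The group $D$ is abelian of order prime to $p$. By Clifford theory, the $D$-orbits on $\mathrm{Irr}_{p'}(M)$ correspond to the $\mathrm{Irr}(D)$-orbits on $\mathrm{Irr}_{p'}(\tilde M)$.

Call $\chi\in\mathrm{Irr}_{p'}(M)$ *pinned* if $m(\chi)\ne0$. By Lemma 2, each $D$-orbit contains exactly one pinned character. The group $K$ preserves $m$. So for pinned $\chi$,
$$(E\times\mathcal H)_\chi=D_\chi\rtimes K_\chi .\tag{2}$$

Let $\tilde\chi$ lie over $\chi$. Since $\tilde\chi|_M$ is multiplicity free, its Clifford correspondent $\chi_0\in\mathrm{Irr}(MD_\chi)$ extends $\chi$. By Gallagher's theorem, $\nu\tilde\chi=\tilde\chi$ if and only if $\nu$ is trivial on $D_\chi$. Thus the stabiliser of $\tilde\chi$ in $\mathrm{Irr}(D)$ determines $D_\chi$.

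It follows that $\tilde\Omega$ induces a $K$-equivariant bijection $\chi\mapsto\psi$ between the pinned characters of $G$ and of $B$, with $D_\chi=D_\psi$. Then $\chi^d\mapsto\psi^d$ $(d\in D)$ is a well-defined bijection $\mathrm{Irr}_{p'}(G)\to\mathrm{Irr}_{p'}(B)$. It is equivariant under $D\rtimes K$, and hence under $H\times\mathcal H$.

It remains to show that corresponding pinned characters $\chi,\psi$ are matched. Choose $\tilde\chi$ over $\chi$ and put $\tilde\psi=\tilde\Omega(\tilde\chi)$. Let $\chi_0,\psi_0$ be their Clifford correspondents over $\chi,\psi$. For $a\in K_\chi$ we have $\tilde\chi^a=\nu\tilde\chi$ for some $\nu\in\mathrm{Irr}(D)$, and then $\tilde\psi^a=\nu\tilde\psi$. So, with *the same* character $\nu_a=\nu|_{D_\chi}$ on both sides,
$$\chi_0^a=\nu_a\chi_0,\qquad \psi_0^a=\nu_a\psi_0.\tag{3}$$
Put $Q=K_\chi\cap E$, a normal subgroup of $K_\chi$. By (2), $A_\chi=GD_\chi\rtimes Q$ and $H_\chi=BD_\chi\rtimes Q$.

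**The normalisation.** Let $\mathcal X$ afford $\chi_0$ on a space $V$ over $\mathbb Q^{\rm ab}$. Let $V^+$ and $V^-$ be the sums of the $\phi_J$-eigenspaces of $U$ with $|J|$ even and odd, respectively. Then
$$\dim V^+-\dim V^-=m(\chi)=\pm1 .$$

An *intertwiner* for $e\in Q$ is a matrix $R$ with $R\mathcal X(g)R^{-1}=\mathcal X(ege^{-1})$ for all $g\in G$. It exists and is unique up to a scalar. It preserves $V^+$ and $V^-$ because $e\in K$. Multiplying $R$ by a scalar $c$ multiplies
$$\det(R|V^+)\big/\det(R|V^-)$$
by $c^{\pm1}$. So **there is exactly one intertwiner $\mathcal R(e)$ for which this ratio is $1$.** We call it *normalised*. By uniqueness, $\mathcal R$ is a representation of $Q$.

By (3), for $a\in K_\chi$ there is a matrix $L$ with
$$\mathcal X^a=\nu_a\,L\mathcal XL^{-1}.\tag{4}$$
If $a=e\in Q$, then $L$ is an intertwiner for $e$, so we may take $L=\mathcal R(e)$. Hence
$$\mathcal P(xe)=\mathcal X(x)\mathcal R(e)\qquad(x\in GD_\chi,\ e\in Q)$$
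is a projective representation associated with $\chi$, with factor set
$$\beta(xe,ye')=\nu_e(y)^{-1}.\tag{5}$$

Now let $a=(h,\sigma)\in K_\chi$ be arbitrary. The $\phi_J^a$-eigenspace of $\mathcal X^a$ is the image under $\sigma$ of the $\phi_J$-eigenspace of $\mathcal X$. So the even and odd spaces of $\mathcal X^a$ are $\sigma(V^+)$ and $\sigma(V^-)$. It follows that $\mathcal R^a(e)=\sigma(\mathcal R(heh^{-1}))$ is the normalised intertwiner of $\mathcal X^a$ for $e$. By (4), so is $L\mathcal R(e)L^{-1}$. The two are therefore equal, which gives
$$\mu_a(xe)=\nu_a(x).\tag{6}$$

**Conclusion.** The same construction for $B$ and $\psi_0$ gives $\mathcal P'$. By (3), it satisfies the same formulas (5) and (6). Formula (5) gives (M1). Formula (6) gives (M3), because $(H\times\mathcal H)_\chi=H_\chi K_\chi$.

Finally, $C_A(G)=Z$ lies in $BD_\chi$. On it, $\mathcal P$ and $\mathcal P'$ are given by the central characters of $\tilde\chi$ and $\tilde\psi$, which agree. This is (M2). So $(A,G)$ is good, and the Theorem holds outside $(*)$. ∎

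## 4. The groups in $(*)$

Except for $G=3.A_6$ we have $G=S$, and we take $A=\mathrm{Aut}(G)$. In every case $A/G=\mathrm{Out}(S)$ and $C_A(G)=Z(G)$.

Call $\chi\in\mathrm{Irr}(G)$ *tame* if it has an extension to $A_\chi$ fixed by $(H\times\mathcal H)_\chi$. Define tameness for $\psi\in\mathrm{Irr}(N)$ in the same way, using $H_\psi$. Tame characters with the same stabiliser and the same central character on $Z(G)$ are matched, since all factor sets and all $\mu_a$ can be taken trivial. There are two easy criteria.

- **(T1)** A character whose degree and determinantal order are prime to $|\mathrm{Out}(S)|$ is tame. Take the unique extension with the same determinantal order [I, 6.28].
- **(T2)** If $H=N\rtimes C$, every linear character $\psi$ of $N$ is tame. Take the unique extension that is trivial on $C_\psi$.

In §§4.1–4.6, $\mathrm{Out}(S)$ is a $p$-group. As $G$ is perfect, all of $\mathrm{Irr}_{p'}(G)$ is tame by (T1). So in these cases we need only an equivariant bijection that preserves central characters, and tameness for $N$.

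### 4.1. $\mathrm{Sp}_{2n}(2)\cong\mathsf B_n(2)$, $n\ge3$

Here $A=G$ and $N=P$. The group $P$ is generated by involutions, so its linear characters are rational. By [Cb], $|\mathrm{Irr}_{2'}(G)|=2^{n+1}=|P/P'|$. It suffices to show that $\mathcal H$ fixes every irreducible character of $G$.

A maximal torus of type $w$ has fixed points $\{t\in\mathbf T:w(t^2)=t\}$. On this group, squaring is induced by $w^{-1}\in C_W(w)$, and hence by an element of $G$ normalising the torus. So $\mathcal H$ fixes every $R_{\mathbf T'}(\theta)$.

An irreducible character of $G$ is determined by its multiplicities in the $R_{\mathbf T'}(\theta)$. Indeed, Jordan decomposition [L, 4.23] reduces this to unipotent characters of classical groups, where it is [DM, Proposition 6.3]. The claim follows.

### 4.2. ${}^2\mathsf G_2(3)'=\mathrm{PSL}_2(8)$, $p=3$

The group $P$ is cyclic of order 9, and $N$ is dihedral of order 18. The characters of $N$ are tame by (T1).

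The $3'$-degrees of $G$ are $1,8,7,7,7,7$. The characters of degree 7 take the values $-\theta-\bar\theta$ on $P\setminus\{1\}$, for $1\ne\theta\in\mathrm{Irr}(P)$. Send each of them to the corresponding $\mathrm{Ind}_P^N\theta$, and send the other two to the two linear characters of $N$. This bijection is equivariant.

### 4.3. $\mathsf G_2(2)'=\mathrm{SU}_3(3)$, $p=2$

In an orthonormal basis, $N=P\cong C_4\wr C_2$ is generated by the diagonal matrices and the negative of a transposition matrix. We have $H=P\rtimes\langle f\rangle$ for the field automorphism $f$, so (T2) applies.

The automorphism $f$ inverts $P/P'\cong C_4\times C_2$. Thus $\mathrm{Irr}_{2'}(P)$ consists of four rational $f$-fixed characters and two complex conjugate pairs with field $\mathbb Q(i)$, each swapped by $f$. By [A] the same holds for $G$. The rational characters have degrees $1,7,21,27$, and the pairs have degrees $7$ and $21$.

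### 4.4. $\mathsf F_4(2)$, $p=2$

Here $N=P=U$ and $H=U\rtimes\langle\gamma\rangle$ for the graph automorphism $\gamma$, so (T2) applies. By [A], $G$ has 32 characters of odd degree, and $\gamma$ fixes 8 of them. Their values lie in $\mathbb Q(\sqrt{17})$, which $\mathcal H$ fixes. We show that $U$ has 32 linear characters, all rational, and that $\gamma$ fixes 8.

Write roots by their coefficients, with the first two simple roots long. If a positive root is a sum of two positive roots of its own length, its root element is a commutator. The remaining positive roots are the simple roots and $0110$, $0120$, $1110$, $0122$. Apply $[x_a,x_b]=x_{a+b}x_{a+2b}$ to the pairs $(0100,0010)$, $(1100,0010)$ and $(0100,0011)$. Modulo $U'$ this gives
$$x_{0110}\equiv x_{0120},\qquad x_{1110}\equiv1,\qquad x_{0122}\equiv1 .$$
So $U/U'$ is generated by five involutions.

The quotient $U/[\mathbf U,\mathbf U]^F\cong C_2^4$ has 16 characters, of which $\gamma$ fixes 4. The sign character of the Levi subgroup $\mathrm{Sp}_4(2)\cong S_6$, inflated to its parabolic subgroup, gives a further linear character of $U$. It is $\gamma$-fixed and is non-trivial on $x_{0110}$. This doubles both counts, as required.

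### 4.5. $\mathsf B_2(2)'=A_6$, $p=2$

Here $G=3.A_6$ and $N=Z(G)\times P$. The group $\Gamma\le\mathrm{P\Gamma L}_2(9)$ has order 32. It is generated by
$$c:x\mapsto\xi x,\qquad w:x\mapsto x^{-1},\qquad f:x\mapsto x^3,$$
where $\xi$ generates $\mathbb F_9^\times$, and $P$ is identified with $\langle c^2,w\rangle$. In Lemma 1 take $A=(G\rtimes\Gamma)/\{(x^{-1},\mathrm{inn}\,x):x\in P\}$. Then $H=Z(G)\rtimes\Gamma$ and $C_A(G)=Z(G)$.

The four-group $\mathrm{Out}(S)$ is generated by $f$ and $cf$, which give $S_6$ and $M_{10}$. By [A], $f$ inverts $Z(G)$ and $cf$ centralises it.

Each linear character $\lambda$ of $P$ has a $\pm1$-valued extension $\hat\lambda$ to $\Gamma_\lambda$. If $\lambda(c^2)=1$, this holds because $\Gamma/\langle c^2\rangle$ is elementary abelian. The other two characters are swapped by $c$ and have stabiliser $P\rtimes\langle f\rangle$, so we can set $\hat\lambda(f)=1$. Hence each $\psi=\zeta\times\lambda\in\mathrm{Irr}_{2'}(N)$ is tame, with extension $\zeta\hat\lambda$ on $Z(G)\rtimes\Gamma_\psi$.

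By [A], the odd degrees of $G$ are $1,5,5,9$ over the trivial central character, and $3,3,9,15$ over each of the other two. Both $\mathrm{Irr}_{2'}(G)$ and $\mathrm{Irr}_{2'}(N)$ have the following properties, the first by [A] and the second by the description above.

- Over each central character, $cf$ fixes two characters and swaps two.
- The automorphism $f$ fixes the four characters over the trivial central character and swaps the other two fibres.
- An element of $\mathcal H$ of exponent $n$ acts as $f^n$.

For the last point in $G$, the only irrationalities are $\sqrt{-3}$ and $\sqrt5$. Squaring odd-order roots of unity negates both, while $f$ inverts the centre and swaps the two classes of elements of order 5.

Choose $cf$-equivariant bijections over the trivial central character and over one faithful one. Transport the latter by $f$ to the third fibre. The result is equivariant.

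### 4.6. ${}^2\mathsf F_4(2)'$, $p=2$

We use the following data from [A].

- There are eight characters of odd degree, all fixed by $A={}^2\mathsf F_4(2)$. Four are rational, of degrees $1,325,351,675$. The others form two conjugate pairs with field $\mathbb Q(i)$, of degrees $27$ and $351$.
- An element $x\in G$ of order 16 has $C_G(x)=\langle x\rangle$. It is not $G$-conjugate to $x^5$, since a character of degree 26 takes the value $\pm\sqrt{-2}$ on it.

Let $U$ be the Borel subgroup of $A$, of order $2^{12}$. Then $P=U\cap G$ is the kernel of a linear character $\epsilon$ of $U$ of order 2. The root subgroups generate $A$, and each is conjugate to a non-simple positive one. So $\epsilon$ is non-trivial on some non-simple root subgroup. In particular, $P$ is not the unipotent radical of a parabolic subgroup. As $H\supseteq U$ is parabolic and $P\le O_2(H)$, we get $H=U$ and $N=P$.

The Levi subgroups ${}^2\mathsf B_2(2)=5{:}4$ and $\mathrm{SL}_2(2)$ give independent linear characters $\lambda,\kappa$ of $U$, of orders 4 and 2. Both are trivial on all non-simple root subgroups. Let $U_0$ be the common kernel of $\lambda,\kappa,\epsilon$. Then $U/U_0\cong C_4\times C_2\times C_2$ and $|U_0|=2^8$. A generator $u$ of the simple root subgroup $C_4$ has order 4 in this quotient.

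We claim that $P'=U_0$. Suppose instead that $P'<U_0$, and take $x\in P$ of order 16. Its $P$-class has size $2^7$ and lies in $xP'$. So it equals $xP'$, and $|U_0:P'|=2$. The only squares in $U/U_0$ are $1$ and $u^2$, so $x^2\in\langle u^2\rangle U_0$. This subgroup has exponent 2 modulo $P'$, so $x^4\in P'$. Then $x^5$ is conjugate to $x$, a contradiction.

Thus restriction maps $\langle\lambda,\kappa\rangle\cong C_4\times C_2$ isomorphically onto the group of linear characters of $P$. These characters are therefore $H$-fixed and tame. Four are rational, and the others form two pairs with field $\mathbb Q(i)$, exactly as for $G$.

### 4.7. $\mathsf G_2(3)$, $p=3$

Here $N=B$ and $H=B\rtimes\langle\gamma\rangle$, where $\gamma$ is the graph involution. Let $a$ be the short and $b$ the long simple root. The non-trivial commutator relations between root subgroups of $U$ are
$$[X_a,X_{a+b}]=X_{2a+b},\qquad[X_b,X_{3a+b}]=X_{3a+2b},$$
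$$[x_a(r),x_b(s)]\equiv x_{a+b}(\pm rs)\,x_{3a+b}(\pm rs)\pmod{X_{2a+b}X_{3a+2b}} .$$
So $U/U'=\mathbb F_3^3$, with basis $x_a(1),x_b(1),x_{a+b}(1)$. The torus $T$ acts as the four matrices $\mathrm{diag}(\varepsilon,\eta,\varepsilon\eta)$ with $\varepsilon,\eta=\pm1$.

The involution $\gamma$ swaps the first two basis vectors. It has eigenvalues $1$ and $-1$ on $X_{a+b}X_{3a+b}$, since it swaps the factors. As it inverts $[x_a(1),x_b(1)]$, it fixes the third basis vector.

Identify linear characters of $U$ with vectors $v\in\mathbb F_3^3$. Then $\mathrm{Irr}_{3'}(B)$ consists of the characters $\mathrm{Ind}_{UT_v}^B(v\theta)$, with $v$ taken modulo $T$ and $\theta\in\mathrm{Irr}(T_v)$. A $\gamma$-fixed character is given by a $\gamma$-fixed pair $(v,\theta)$. It extends to $H$ by setting $\theta(\gamma)=1$ and inducing from $UT_v\langle\gamma\rangle$. All these characters and extensions have values in $\mathbb Q(\sqrt{-3})$, and complex conjugation replaces $v$ by $-v$.

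The vectors $v$ and $-v$ are $T$-conjugate unless all three coordinates are non-zero. For $v=(1,1,0)$, they are conjugate by $z=\mathrm{diag}(-1,-1,1)$, which commutes with $\gamma$. So the extension is rational. For $v=(0,0,1)$, they are conjugate by $\mathrm{diag}(-1,1,-1)$, which sends $\gamma$ to $z\gamma$. So the extension is rational exactly when $\theta(z)=1$.

This gives the last column of the following table. The middle column lists all fifteen characters of $3'$-degree of $G$, from [A] (see also [B1]).

| Type | Degrees in $G$ | Characters of $B$, by $v$ |
|---|---|---|
| Pairs swapped by $\gamma$, each member $\mathcal H$-fixed | four pairs: $91,182,448,728$ | one pair from $0$, two from $(1,0,0)$, one from $(1,0,1)$ |
| $\gamma$-fixed, with a rational extension | $1,91,104,832$ | two from $0$; $(1,1,0)$; $(0,0,1)$ with $\theta(z)=1$ |
| $\gamma$-fixed, character and extension with field $\mathbb Q(\sqrt{-3})$ | $64,64$ | $\pm(1,1,1)$ |
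| $\gamma$-fixed and rational, extension with field $\mathbb Q(\sqrt{-3})$ | $14$ | $(0,0,1)$ with $\theta(z)=-1$ |

(The characters of degree 448 have field $\mathbb Q(\sqrt{13})$, which $\mathcal H$ fixes.)

Choose an equivariant bijection row by row. The characters in the first three rows are tame. For the last row, let $\mathcal P$ and $\mathcal P'$ afford the extensions. On both sides, $\mu_{(h,\sigma)}$ is trivial if $\sigma$ fixes $\sqrt{-3}$, and otherwise it is the sign character of $A/G=H/B$. So these characters are matched too.

This covers all groups in $(*)$ and completes the proof of the Theorem. ∎
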